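\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{prob}[theo]{Problem}
\numberwithin{equation}{section}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\Gro}{\mathfrak G}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\Large\bf The number of monomials in a typical\\[3pt] Schubert polynomial}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Each monomial of a Schubert polynomial $\Sch_w(x)$ with $w\in S_n$ is one of the $n!$ divisors of the staircase monomial. We prove that, for almost all $w$, the number of these divisors that occur is $n!\exp(-\Theta(\log^2 n))$. The same estimate holds for the average over $S_n$, and for Grothendieck polynomials. This number is also the number of lattice points in the Newton polytope of $\Sch_w(x)$. Guo and Lin bounded it below by pattern counts of order at most $n^5$, and Chou and Setiabrata constructed permutations for which it is at least $n!/4^{n+o(n)}$. Some consequences for permutation patterns and some open problems are given.
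\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, and let $S_n$ be its group of permutations. The Schubert polynomials $\Sch_w(x)$ of Lascoux and Sch\"utzenberger \cite{LS} represent the Schubert classes of the flag manifold. They are determined by $\Sch_{n\cdots21}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ and by $\Sch_w=\partial_i\Sch_{ws_i}$ for $w(i)<w(i+1)$, where $\partial_if=(f-s_if)/(x_i-x_{i+1})$. Replacing $\partial_if$ by $\partial_i((1-x_{i+1})f)$ gives the Grothendieck polynomials $\Gro_w(x)$. The part of $\Gro_w$ of lowest degree is $\Sch_w$.

A vector $\alpha$ is a \emph{support} of a polynomial if $x^\alpha$ has a nonzero coefficient in it. Let $\theta_w$ and $\theta_w^{\Gro}$ count the supports of $\Sch_w$ and of $\Gro_w$. Fink, M\'esz\'aros and St.~Dizier \cite{FMS} showed that $\theta_w$ is the number of lattice points in the Newton polytope of $\Sch_w$. All these supports satisfy $0\le\alpha_i\le n-i$, so $\theta_w\le\theta_w^{\Gro}\le n!$.

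Our main result says that the trivial bound $n!$ is correct up to a quasi-polynomial factor for almost every permutation, and it gives the order of the logarithm of that factor. Logarithms are natural.

\begin{theo}\label{main}
There is an absolute constant $C$ such that, for each fixed $\delta>0$, all but a fraction $O_\delta(1/\log n)$ of the permutations $w\in S_n$ satisfy
\[
n!\,e^{-C\log^2n}\ \le\ \theta_w\ \le\ \theta_w^{\Gro}\ \le\ n!\,e^{-(1/2-\delta)\log^2n}.
\]
\end{theo}

Let us compare this with earlier work. Let $p_u(w)$ be the number of occurrences of the pattern $u$ in $w$. Weigandt \cite{Wei} and Gao \cite{Gao} bounded $\Sch_w(1,\ldots,1)$ below by pattern counts, and M\'esz\'aros, St.~Dizier and Tanjaya \cite{MST} extended Weigandt's bound to arbitrary diagrams. Guo and Lin \cite{GL} strengthened these results by bounding the smaller number $\theta_w$. Their bound involves twelve patterns of length at most five, so it is $O(n^5)$. They asked for stronger bounds, and for the growth of $\beta_n=\max_{w\in S_n}\theta_w$.

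Chou and Setiabrata \cite{CS} then found layered permutations with $\theta_w\ge n!/4^{n+o(n)}$, and others with $\theta_w^{\Gro}\ge n!\,e^{-O(\sqrt n\log n)}$. By Theorem \ref{main}, almost every permutation exceeds both bounds. In particular $(\log\beta_n-n\log n)/n$ tends to $-1$; the existence of this limit is left open in \cite{CS}.

The average has the same order.

\begin{theo}\label{mean}
Consider the $n!\times n!$ matrix that expands the polynomials $\Sch_w$, $w\in S_n$, in the divisors of $x_1^{n-1}\cdots x_{n-1}$. The proportion of its entries that are nonzero is $\exp(-\Theta(\log^2n))$. The same is true for the polynomials $\Gro_w$.
\end{theo}

For Schur functions the corresponding quantity is the proportion of nonzero Kostka numbers. Macdonald conjectured that it tends to zero. This was proved by Pittel \cite{Pit}, and a polynomial upper bound was given in \cite{MMM}.

Following \cite{GL}, define integers $d_u$ by requiring $\theta_w=1+\sum_ud_u\,p_u(w)$ for all $w$. Theorem \ref{main} shows that only very long patterns matter in this expansion. We write $|u|=m$ for $u\in S_m$.

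\begin{coro}\label{long}
There is a constant $C$ such that, with $r=\lceil C\log^2n/\log\log n\rceil$, almost all $w\in S_n$ satisfy
\[
\sum_{|u|\le n-r}|d_u|\,p_u(w)=o(\theta_w).
\]
The same holds with $a_u$ in place of $d_u$, for any nonnegative numbers $a_u$ such that $\theta_w\ge\sum_ua_up_u(w)$ for all permutations $w$.
\end{coro}

Short patterns do give bounds of factorial size if their counts are multiplied. The following elementary complement holds for every permutation.

\begin{theo}\label{product}
Let $w\in S_n$ and $W\subseteq[n]$. For $i\in W$, let $q_i$ count the $132$ patterns of $w$ whose first two positions are $i$ and an element of $[n]\setminus W$, in either order. Then
\[
\theta_w\ge\prod_{i\in W}\max(1,\lfloor q_i/n\rfloor).
\]
In particular, $\theta_w\ge m^m$ whenever $m=\lfloor p_{132}(w)/(4n^2)\rfloor$ is positive.
\end{theo}

The main work is the lower bound in Theorem \ref{main}. We give the rows independent uniform labels $A_i$, and show that the vertex of the Newton polytope maximizing $\sum A_i\alpha_i$ is close to $((n-i)A_i)_i$. We then move this vertex into the polytope so that the resulting point depends on the labels in a simple and nearly volume-preserving way. The rows and the labels are cut into $O(\log^2n)$ cells at geometric scales, and each cell costs a bounded factor on average.

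The same accounting by scales appears in the theorem of Christo and Michelen \cite{CM} that two random permutations are comparable in Bruhat order with probability $\exp(-\Theta(\log^2n))$. Their lower bound uses a correlation inequality, and we do not use their results. The description of the vertices of our polytopes by the greedy algorithm is due to Fan and Guo \cite{FG}.

Section \ref{sec2} recalls the inequalities for the supports and proves two deterministic lemmas. Section \ref{sec3} proves the lower bound in Theorem \ref{main}. The other proofs are in Section \ref{sec4}, and Section \ref{sec5} lists open problems.

\section{Schubitopes}\label{sec2}

We index each column of the Rothe diagram of $w$ by the row of its dot. Thus the columns are
\[
D_k=\{i<k: w(i)>w(k)\},\qquad k\in[n].
\]
For $G\subseteq[n]$, write $G\le D_k$ if $|G|=|D_k|$ and $|G\cap[\tau]|\ge|D_k\cap[\tau]|$ for all $\tau$. Such a set lies in $[k-1]$. These sets are the bases of a transversal matroid, in which an element $i$ may be matched to any $d\in D_k$ with $d\ge i$. By K\"onig's theorem its rank function is
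\begin{equation}\label{rank}
\rk_k(S)=\min_{0\le\tau\le n}\bigl(|S\cap[\tau]|+|D_k\setminus[\tau]|\bigr).
\end{equation}
The Minkowski sum of the $n$ matroid base polytopes is the \emph{Schubitope} $P_w$. Put $\wt(G_1,\ldots,G_n)_i=\#\{k:i\in G_k\}$ and $\alpha(S)=\sum_{i\in S}\alpha_i$.

\begin{prop}[\cite{FMS}]\label{fms}
For $\alpha\in\mathbb Z^n$, the following are equivalent:
\begin{enumerate}
\item[(1)] $\alpha$ is a support of $\Sch_w$;
\item[(2)] $\alpha=\wt(G_1,\ldots,G_n)$ for some sets $G_k\le D_k$;
\item[(3)] $\alpha\in P_w$, that is, $\alpha(S)\le\sum_k\rk_k(S)$ for all $S\subseteq[n]$, with equality for $S=[n]$.
\end{enumerate}
\end{prop}

The first lemma produces new supports from a known one.

\begin{lem}\label{move}
Let $v$ be a support of $\Sch_w$, and let $\alpha\in\mathbb Z^n$ have the same coordinate sum. Suppose that
\[
\sum_i\min(\alpha_i,m_i)\ge\sum_i\min(v_i,m_i)\qquad\text{whenever }m_1\ge\cdots\ge m_n.
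\]
Then $\alpha$ is a support of $\Sch_w$.
\end{lem}

\begin{proof}
Fix $S$, and let $\tau_k$ attain the minimum in \eqref{rank}. Put $m_i=\#\{k:\tau_k\ge i\}$ and $b=\sum_k|D_k\setminus[\tau_k]|$. Then $\sum_k\rk_k(S')\le m(S')+b$ for every $S'$, with equality for $S'=S$. Taking $S'=\{i:v_i>m_i\}$ gives $\sum_i(v_i-m_i)_+\le b$. Since $(x-m)_+=x-\min(x,m)$, the hypotheses give $\sum_i(\alpha_i-m_i)_+\le b$. Hence $\alpha(S)\le m(S)+b=\sum_k\rk_k(S)$.
\end{proof}

Let $A_1,\ldots,A_n$ be distinct real numbers. Choose $G_k\le D_k$ maximizing $\sum_{j\in G_k}A_j$. We call the support $v=\wt(G_1,\ldots,G_n)$ the \emph{greedy vertex} of $A$.

\begin{lem}\label{greedy}
Let $i<k$.
\begin{enumerate}
\item[(1)] If $i\in G_k$, then $\#\{j\le\tau:A_j\le A_i\}>|[\tau]\setminus D_k|$ for some $\tau$ with $i\le\tau<k$.
\item[(2)] If $i\notin G_k$, then $\#\{j\in J:A_j\ge A_i\}>|J\cap D_k|$ for some interval $J$ that contains $i$ and ends at $k-1$.
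\end{enumerate}
\end{lem}

\begin{proof}
Call $\tau$ tight if $|G_k\cap[\tau]|=|D_k\cap[\tau]|$. Both $0$ and $k-1$ are tight.

For (1), take the least tight $\tau\ge i$. If $j\in[\tau]\setminus G_k$, then replacing $i$ by $j$ lowers prefix counts only at indices that are not tight. The new set is therefore $\le D_k$, and so $A_j<A_i$. There are $|[\tau]\setminus D_k|$ such $j$, and $i$ itself is counted as well.

For (2), take the greatest tight $\tau<i$ and let $J=[\tau+1,k-1]$. In the same way, any $j\in J\cap G_k$ may be replaced by $i$, so $A_j>A_i$. There are $|J\cap D_k|$ such $j$, and again $i$ is counted as well.
\end{proof}

\section{Proof of the lower bound in Theorem \ref{main}}\label{sec3}

Throughout this section $n$ is large and $N_i=n-i$. The letters $c$, $C$, $C_*$ and $C_0,\ldots,C_4$ denote positive absolute constants, and $c$ and $C$ may change from line to line. One more constant $K$ is chosen sufficiently large in terms of all of them.

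Let $U_1,\ldots,U_n,A_1,\ldots,A_n$ be independent and uniform on $[0,1]$, with joint law $\PP$. We ignore ties, which have probability zero. Let $w$ have the same relative order as $U$, so that $w$ is uniform in $S_n$. Let $v$ be the greedy vertex of $A$. Put $\bar U_i=1-U_i$ and $\bar A_i=1-A_i$. For $X\in\{U,\bar U,A,\bar A\}$ and an interval $J\subseteq[n]$, write
\[
X(J,s)=\#\{j\in J:X_j\le s\}.
\]

\subsection{Blocks and labels}

Put $x_j=(19/20)^jn/2$ for $j\ge0$. The \emph{blocks} are $\{n\}$ and the nonempty sets among
\[
\{i:x_{j+1}<i\le x_j\},\qquad\{i:x_{j+1}\le N_i<x_j\}.
\]
They partition $[n]$ into $O(\log n)$ intervals. For each $L$, only $O(1)$ blocks have length in $[L,2L]$. For $i$ in a block $B$, the length $|B|$ is within a constant factor of $\min(i,N_i+1)$.

Call $B$ \emph{regular} if $|B|\ge K\log n$. In that case
\begin{equation}\label{whit}
10|B|\le\min(i,N_i)\qquad(i\in B).
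\end{equation}
Let $\mathcal R$ be the union of the regular blocks. It omits at most $CK\log n$ rows.

Split a regular block $B$ into its first $\lceil|B|/2\rceil$ rows $B'$ and its remaining rows $B''$. Call $i\in B'$ \emph{strong} if $A_i\in[0.1,0.15]$, and call $i\in B''$ \emph{strong} if $\bar A_i\in[0.1,0.15]$. Let $\mathcal E_B$ be the event that at least a fraction $1/40$ of the rows are strong in every initial segment of $B'$ and in every final segment of $B''$. Each row is strong with probability $1/20$, and a random walk with positive drift stays nonnegative forever with positive probability. Hence $\PP(\mathcal E_B)\ge c$.

Let $\QQ$ be $\PP$ conditioned on all the events $\mathcal E_B$. Under $\QQ$, the sequence $U$ has its original law and is independent of $A$. Different blocks remain independent, and the law of each block has density at most $C$ with respect to its original law. In particular,
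\begin{equation}\label{dens}
\QQ\le n^{C_*}\,\PP.
\end{equation}

\subsection{Two probability estimates}

Let $\T$ be the set of numbers $2^{-j}\in[1/n,1]$ with $j$ an integer. For a block $B$ and $t\in\T$, define
\[
\xi_{B,t}=\max_X\ \sup_{J\subseteq B,\ 0\le s\le t}\ \frac{\bigl|X(J,s)-s|J|\bigr|}{(t|B|)^{1/6}\max(1,t|J|)^{1/3}},
\]
where $J$ runs over intervals and $X$ over the four sequences.

\begin{lem}\label{moment}
We have $\EE\,\xi_{B,t}^6\le C$, both under $\PP$ and under $\QQ$.
\end{lem}

\begin{proof}
It suffices to treat $\PP$ and one sequence $X$. Put $h=t|B|$. If $h<1$, the numerator is at most $X(B,t)+h$. This has sixth moment at most $Ch$, as required.

Suppose $h\ge1$. We claim that if $J_0$ is an interval with $t|J_0|\le2\mu$ and $\mu\ge1$, then
\begin{equation}\label{doob}
\EE\sup_{J\subseteq J_0,\ s\le t}\bigl|X(J,s)-s|J|\bigr|^8\le C\mu^4.
\end{equation}
We may restrict $J$ to initial segments of $J_0$, by taking differences. We may also assume $t\le1/2$, since the case $t=1$ follows from the case $t=1/2$ for $X$ and $1-X$. The supremum over $s$ is a submartingale in the length of $J$, and $(X(J_0,s)-s|J_0|)/(1-s)$ is a martingale in $s$. Two applications of Doob's inequality bound the left side of \eqref{doob} by a constant times the eighth central moment of the binomial variable $X(J_0,t)$. This proves the claim.

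Now let $\mu\ge1$ run over the powers of two up to $2h$. There are $O(h/\mu)$ intervals $J_0\subseteq B$ with $t|J_0|\le2\mu$ such that each $J$ with $\mu/2<\max(1,t|J|)\le\mu$ lies in one of them. Therefore the eighth moment of the supremum defining $\xi_{B,t}$ is at most
\[
C\sum_\mu\frac h\mu\cdot\frac{\mu^4}{h^{4/3}\mu^{8/3}}=C\sum_\mu(\mu/h)^{1/3}\le C.\qedhere
\]
\end{proof}

Call a column $k>i$ \emph{exceptional for $i$} if $\bar U_k>64\bar A_i$ and some interval $J$, containing $i$ and ending at $k-1$, satisfies $\bar A(J,\bar A_i)>\bar U(J,\bar U_k)$.

\begin{lem}\label{exc}
For each $M>0$, with $\PP$-probability at least $1-n^{-M}$, every row has $O_M(\log n)$ exceptional columns.
\end{lem}

\begin{proof}
Fix $i$ and condition on $y=\bar A_i$. Extend the sequences independently to all integer indices. Call an event negligible if it has probability at most $n^{-M-2}$. We shall discard only a bounded number of negligible events, so a union bound over $i$ will finish the proof.

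Put $p_j=2^{-j}$. For $j\ge0$, let $Z_{l,j}$ be independent Bernoulli variables with mean $p_{j+1}/(1-p_{j+1})\in[p_j/2,p_j]$. The largest $j$ with $Z_{l,j}=1$ takes the value $j$ with probability $p_{j+1}$. We may thus construct $U$ so that $\bar U_l\in(p_{j+1},p_j]$ for this largest $j$.

Let $j_0=\lceil\log_2n\rceil$. Outside a negligible event, only $O_M(\log n)$ columns have $\bar U_k\le p_{j_0}$. Every other exceptional column has $\bar U_k\in(p_j,2p_j]$ for some $j\in[j_0]$ with $p_j>32y$. For these $j$, define
\[
a_j=\max_{J\ni i}\Bigl(\frac{p_j|J|}4-\sum_{l\in J}Z_{l,j}\Bigr)_+,\qquad
b_j=\max_{J\ni i}\Bigl(\bar A(J,y)-\frac{p_j|J|}8\Bigr),
\]
\[
e_j=\max_{L\ge0}\Bigl(\sum_{i<l\le i+L}Z_{l,j-1}-4p_jL\Bigr).
\]
If $k$ is exceptional with $\bar U_k\in(p_j,2p_j]$, its interval $J$ satisfies
\[
p_j|J|/4-a_j\le\bar U(J,\bar U_k)<\bar A(J,y)\le b_j+p_j|J|/8.
\]
Hence $k-i\le|J|\le8(a_j+b_j)/p_j$. Also $Z_{k,j-1}=1$. So there are at most $32(a_j+b_j)+e_j$ such columns. It remains to sum this bound over $j$.

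We have $a_j\le1+a_j^++a_j^-$ and $b_j\le1+b_j^++b_j^-$, where the superscripts denote the corresponding maxima over intervals, possibly empty, immediately to the right and to the left of $i$.

Each of $a_j^\pm$ and $e_j$ is the maximum of a random walk whose steps $Y$ satisfy $\EE e^Y\le1$. Indeed, $1/4<(1-e^{-1})/2$ and $2(e-1)<4$. So each exceeds $x$ with probability at most $e^{-x}$. Within each of the three families $(a_j^+)$, $(a_j^-)$, $(e_j)$, the variables are independent. Their sums are therefore $O_M(\log n)$ outside negligible events.

Finally consider $b_j^+$; the case of $b_j^-$ is symmetric. Let $g_1,g_2,\ldots$ be the successive gaps between indices $l\ge i$ with $\bar A_l\le y$. They are independent geometric variables with parameter $y$, and
\[
b_j^+=\max_{r\ge0}\sum_{m\le r}(1-p_jg_m/8).
\]
A binomial tail bound gives $\PP(g_1+\cdots+g_r\le r/(4y))\le(e/4)^r$. So for a suitable $R=O_M(\log n)$, outside a negligible event, the sums with $r>R$ are negative whenever $p_j>32y$. Then
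\[
\sum_jb_j^+\le\sum_{m\le R}V_m,\qquad V_m=\#\{j:32y<p_j<8/g_m\}.
\]
The $V_m$ are independent, and $\PP(V_m\ge x)\le\PP(g_m<2^{-x-1}/y)\le2^{-x-1}$ for integers $x\ge1$. Thus this sum too is $O_M(\log n)$ outside a negligible event.
\end{proof}

Let $\mathcal G$ be the event that all the $\mathcal E_B$ hold, that every row has at most $C\log n$ exceptional columns, and that
\begin{equation}\label{xi}
\max_{B,t}\xi_{B,t}\le\sqrt{\log n},\qquad\sum_{B,t}\xi_{B,t}^2\le C\log^2n.
\end{equation}
For a suitable $C$ we have
\begin{equation}\label{good}
\QQ(\mathcal G)=1-O(1/\log n).
\end{equation}
Indeed, exceptional columns are handled by Lemma \ref{exc} with $M=C_*+1$ and by \eqref{dens}. The first part of \eqref{xi} follows from Lemma \ref{moment} and a union bound over $O(\log^2n)$ pairs. For the second part, the $O(\log n)$ variables $\sum_t\xi_{B,t}^2$ are independent, each with mean $O(\log n)$ and variance $O(\log^2n)$, so Chebyshev's inequality applies.

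\subsection{The greedy vertex}

Assume that $\mathcal G$ holds. For a regular block $B$ of length $I$, put $\T_B=\{t\in\T:tI\ge K\log n\}$. This set contains $1$. For $t\in\T_B$, define
\[
\sigma_{B,t}=\sum_{B_1}\xi_{B_1,t}\min\Bigl(\frac{|B_1|}I,\frac I{|B_1|}\Bigr)^{1/6},\qquad
z_{B,t}=\Bigl\lceil\sigma_{B,t}+\frac{\log n}{\sqrt{tI}}\Bigr\rceil,\qquad
\eta_{B,t}=z_{B,t}\sqrt{t/I},
\]
where $B_1$ runs over all blocks. The weights in this sum have bounded row and column sums. Also $\sum_{t\in\T_B}(\log^2n)/(tI)\le2\log n$. So \eqref{xi} and the Cauchy--Schwarz inequality give
\begin{equation}\label{adm}
1\le z_{B,t}\le C\sqrt{\log n},\qquad\sum_{B,t}z_{B,t}^2\le C\log^2n.
\end{equation}
We omit the subscript $B$ when the block is fixed. By the definition of $z_t$ and by \eqref{adm},
\begin{equation}\label{eta}
\frac{\log n}I\le\eta_t\le\frac{Ct}{\sqrt K}.
\end{equation}

\begin{lem}\label{disc}
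Let $t\in\T_B$, $0\le s\le t$ and $L\ge1/t$. If an interval $J$ meets $B$ and $|J|\le L$, then each of the four sequences satisfies
\[
\bigl|X(J,s)-s|J|\bigr|\le H(L):=C_1\eta_tI\max\bigl((L/I)^{1/3},(L/I)^{2/3}\bigr).
\]
\end{lem}

\begin{proof}
Put $R=\max(I,L)$. Each block $B_1$ meeting $J$ has length at most $CR$. Hence
\[
(|B_1|/I)^{1/6}\le C(R/I)^{1/3}\min(|B_1|/I,I/|B_1|)^{1/6}.
\]
Apply the definition of $\xi_{B_1,t}$ to $J\cap B_1$ and sum over $B_1$. The result is at most $C(tL)^{1/3}(tI)^{1/6}(R/I)^{1/3}\sigma_{B,t}$. Now use $\sigma_{B,t}\sqrt{tI}\le\eta_tI$.
\end{proof}

Note that $H(L)/L$ is decreasing, that $2^{1/3}H(L)\le H(2L)\le2H(L)$, and that $H(L)\le C_1\eta_tL$ for $L\ge I$.

For $a\in[0,1]$, let $t(a)$ be the least $t\in\T_B$ with $t\ge64a$. If there is none, let $t(a)=1$.

\begin{prop}\label{vertex}
On $\mathcal G$, every row $i$ of a regular block satisfies
\[
-C_0\,\eta_{t(\bar A_i)}\le\frac{v_i}{N_i}-A_i\le C_0\,\eta_{t(A_i)}.
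\]
\end{prop}

\begin{proof}
By \eqref{whit} and \eqref{eta}, we have $i\ge I$, $N_i\ge I$ and $\eta_tN_i\ge\log n$ for all $t\in\T_B$.

For the upper bound, put $a=A_i$, $t=t(a)$, $\eta=\eta_t$ and $s=a+2C_1\eta$. If $s\ge1$, the bound follows from $v_i\le N_i$. Otherwise $s\le t$, by \eqref{eta} and the choice of $K$. If $i\in G_k$, then Lemma \ref{greedy}(1) gives $\tau\ge i$ with $A([\tau],a)>U([\tau],U_k)$. On the other hand, Lemma \ref{disc} gives
\[
A([\tau],a)\le(a+C_1\eta)\tau\le U([\tau],s).
\]
Hence $U_k<s$. It follows that $v_i\le U([i,n],s)\le(a+C\eta)N_i$.

For the lower bound, put $y=\bar A_i$, $t=t(y)$ and $\eta=\eta_t$. The number $N_i-v_i$ counts the columns $k>i$ with $i\notin G_k$. By Lemma \ref{greedy}(2), each of them has an interval $J\ni i$ ending at $k-1$ with
\begin{equation}\label{wit}
\bar A(J,y)>\bar U(J,\bar U_k).
\end{equation}
We divide these columns into four cases.

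Case 1: $\bar U_k\le y$. There are at most $\bar U([i,n],y)\le(y+C\eta)N_i$ such columns.

Case 2: $\bar U_k>t$. Then $t<1$, so $t\ge64y$ and $k$ is exceptional. There are at most $C\log n\le C\eta N_i$ such columns.

Case 3: $y<\bar U_k\le t$ and $k-i<1/t$. By Lemma \ref{disc}, there are at most $1+H(1/t)\le C\eta N_i$ such columns.

Case 4: $y<\bar U_k\le t$ and $L\le k-i<2L$, where $L=2^r/t\le N_i$ for an integer $r\ge0$. Here $|J|\ge L$. By \eqref{wit} and Lemma \ref{disc}, $(\bar U_k-y)|J|\le2H(|J|)$. Hence $\bar U_k\le s$, where $s=\min(t,y+2H(L)/L)$. With $J_1=[i,i+2L-1]\cap[n]$, the number of such columns is at most
\[
\bar U(J_1,s)-\bar U(J_1,y)\le2L(s-y)+2H(2L)\le8H(L).
\]
The sum of these bounds over $r$ is at most $CH(N_i)\le C\eta N_i$.

Altogether $N_i-v_i\le(y+C\eta)N_i$.
\end{proof}

\subsection{Moving into the polytope}

We now attach a map $\Phi_i:[0,1]\to[0,1]$ to each row $i\in\mathcal R$. The construction uses only an array of integers $z_{B,t}$ satisfying \eqref{adm}, together with parameters $\lambda_i$.

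Fix a regular block $B$ of length $I$, and put $\eps=\max_t\eta_t\le C/\sqrt K$. Let $Q_t=\{a:t(a)=t\}$. This is the interval $(t/128,t/64]$, except that it extends to $0$ for the least element $t_0$ of $\T_B$ and to $1$ for $t=1$. Define
\[
f(a)=\sum_{t\in\T_B}\eta_t\Bigl(1-\frac{256}t\,\mathrm{dist}(a,Q_t)\Bigr)_+.
\]
Only a bounded number of terms are nonzero at any point. The term indexed by $t$ has slope $\pm256\eta_t/t$ on a set of length at most $t/128$, and slope zero elsewhere. Also $t_0I<2K\log n$. Therefore
\begin{equation}\label{f}
\begin{gathered}
\eta_{t(a)}\le f(a)\le C\eps,\qquad|f'|\le\frac C{\sqrt K},\\
\int_0^1(f')^2\le\frac CI\sum_tz_t^2,\qquad f(0)=\eta_{t_0}\le\frac{C\sqrt K\log n}I.
\end{gathered}
\end{equation}

Let $\rho$ and $\chi$ be the following continuous piecewise linear functions. The function $\rho$ equals $1$ on $[0,1/3]$ and $0$ on $[1/2,1]$. The function $\chi$ equals $1$ on $[0.1,0.15]$ and $0$ outside $[0.05,0.2]$. Both are linear on the remaining intervals. Put
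\[
\psi(a)=(C_0+1)\bigl(\rho(a)f(a)-\rho(1-a)f(1-a)\bigr),
\]
\[
\Phi_i(a)=\begin{cases}a+\psi(a)+\lambda_i\chi(a),&i\in B',\\ a+\psi(a)-\lambda_i\chi(1-a),&i\in B''.\end{cases}
\]
Here $C_3\eps\le\lambda_i\le C_4\eps$, with $C_3$ and $C_4$ fixed below.

For $K$ large we have $|\Phi_i'-1|\le1/2$. Also $\Phi_i(0)=1-\Phi_i(1)=(C_0+1)f(0)$. So $\Phi_i$ is an increasing map of $[0,1]$ into itself. Use \eqref{f}, the bound $\eps^2\le\sum_tz_t^2/I$, and the inequality $1/(1-x)\le1+x+2x^2$ for $|x|\le1/2$. They give
\[
\int_0^1\frac{da}{\Phi_i'(a)}\le1+\frac CI\Bigl(\sqrt K\log n+\sum_tz_t^2\Bigr).
\]
Multiplying over all rows of all regular blocks and applying \eqref{adm}, we get
\begin{equation}\label{jac}
\prod_{i\in\mathcal R}\int_0^1\frac{da}{\Phi_i'(a)}\le\exp\bigl(C\sqrt K\log^2n\bigr).
\end{equation}

Now assume $\mathcal G$, and use the array $z_{B,t}$ of the previous subsection. Define
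\[
\alpha_i=\lfloor N_i\Phi_i(A_i)\rfloor\quad(i\in\mathcal R),\qquad\alpha_i=v_i\quad(i\notin\mathcal R).
\]
In the block $B$, put $\delta_i=\alpha_i-v_i$ and $N=\max_{i\in B}N_i$. By \eqref{whit}, $0.9N\le N_i\le N$. Let $\chi_i=\chi(A_i)$ on $B'$ and $\chi_i=-\chi(\bar A_i)$ on $B''$. Strong rows have $|\chi_i|=1$.

Proposition \ref{vertex}, \eqref{f} and the inequality $\eta_tN_i\ge1$ give the following two facts.
\begin{enumerate}
\item[(a)] $|\delta_i-N_i\lambda_i\chi_i|\le C_2\eps N$, where $C_2$ does not depend on $C_3$ or $C_4$.
\item[(b)] If $A_i\le1/3$, then $\delta_i\ge N_i\lambda_i\chi_i\ge0$. If $A_i\ge2/3$, then $\delta_i\le N_i\lambda_i\chi_i\le0$.
\end{enumerate}
We take $C_3=200C_2$ and $C_4=400C_3$. For $K$ large, both $\alpha_i$ and $v_i$ are within $N/100$ of $N_iA_i$. Combining this with (b) and the definition of $\chi$ gives two more facts.
\begin{enumerate}
\item[(c)] If $\min(\alpha_i,v_i)<N/4$, then $\delta_i\ge0$. If $\max(\alpha_i,v_i)>0.7N$, then $\delta_i\le0$.
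\item[(d)] If $\chi_i>0$, then $\alpha_i,v_i\le N/4$. If $\chi_i<0$, then $\alpha_i,v_i\ge0.7N$.
\end{enumerate}

\begin{lem}\label{balance}
There is a list of at most $n^2+1$ choices of $(\lambda_i)_{i\in B}$, depending only on $B$ and $\eps$, such that on $\mathcal G$ one of them gives $\sum_{i\in B}\delta_i=0$.
\end{lem}

\begin{proof}
Start with $\lambda_i=C_4\eps$ on $B'$ and $\lambda_i=C_3\eps$ on $B''$. Each half has at least $I/120$ strong rows, so (a) gives
\[
\sum_{i\in B}\delta_i\ge\eps NI\,(0.9C_4/120-C_3-C_2)>0.
\]
If the two values of $\lambda_i$ are interchanged, the sum is negative for the same reason. Pass from the first choice to the second by changing one $\lambda_i$ at a time, in steps of size at most $1/n$. Since $C_4\eps\le1$, at most $n^2$ steps are needed. Each step changes the integer $\sum\delta_i$ by at most one, so the sum vanishes at some stage.
\end{proof}

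\begin{prop}\label{inside}
On $\mathcal G$, if $\sum_{i\in B}\delta_i=0$ for every regular block $B$, then $\alpha$ is a support of $\Sch_w$.
\end{prop}

\begin{proof}
Let $m_1\ge\cdots\ge m_n$, and put $\Delta_i=\min(\alpha_i,m_i)-\min(v_i,m_i)$. By Lemma \ref{move}, it suffices to prove $\sum_{i\in B}\Delta_i\ge0$ for each regular block $B$. Let $i^*$ be the last row of $B'$.

Case 1: $m_{i^*}\le N/2$. Let $J=\{i\in B:m_i\ge N/4\}$, an initial segment of $B$. For $i\in B\setminus J$ we have $\Delta_i\ge0$, since by (c) either $\delta_i\ge0$ or both $\alpha_i$ and $v_i$ exceed $m_i$.

Let $i\in J$. If $\chi_i<0$, then $i\in B''$, so $m_i\le N/2$ and $\Delta_i=0$ by (d). If $\chi_i\ge0$, then $\Delta_i\ge\min(0,\delta_i)\ge-C_2\eps N$ by (a). If $i$ is a strong row of $B'$, then (d) and (b) give $\Delta_i=\delta_i\ge0.9C_3\eps N$. By $\mathcal E_B$, the segment $J$ contains at least $|J|/80$ such rows. Hence
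\[
\sum_{i\in B}\Delta_i\ge|J|\,\eps N\,(0.9C_3/80-C_2)\ge0.
\]

Case 2: $m_{i^*}>N/2$. Put $\Delta_i'=\max(v_i,m_i)-\max(\alpha_i,m_i)=\Delta_i-\delta_i$. Then $\sum_B\Delta_i=\sum_B\Delta_i'$. Let $J=\{i\in B:m_i\le0.7N\}$, a final segment of $B$. For $i\in B\setminus J$ we have $\Delta_i'\ge0$ by (c).

Let $i\in J$. If $\chi_i>0$, then $i\in B'$, so $m_i>N/2$ and $\Delta_i'=0$ by (d). If $\chi_i\le0$, then $\Delta_i'\ge\min(0,-\delta_i)\ge-C_2\eps N$ by (a). If $i$ is a strong row of $B''$, then $\Delta_i'=-\delta_i\ge0.9C_3\eps N$. There are at least $|J|/120$ such rows in $J$. Since $0.9C_3/120\ge C_2$, the sum is again nonnegative.
\end{proof}

\subsection{Counting the supports}

The constant $K$ is now fixed, and from here on $C$ may depend on it. Let $\mathcal F$ consist of all systems $\Phi=(\Phi_i)_{i\in\mathcal R}$ obtained from an integer array satisfying \eqref{adm} and one member of the list in Lemma \ref{balance} for each regular block. The family $\mathcal F$ does not depend on $U$ or $A$.

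The arrays have a fixed index set and positive integer entries with sum at most $C\log^2n$. So there are at most $2^{C\log^2n}$ of them. For each array there are $(n^2+1)^{O(\log n)}$ choices of the $\lambda_i$. Hence $|\mathcal F|\le e^{C\log^2n}$.

For $\Phi\in\mathcal F$, let $\Omega_\Phi(w)$ be the set of $a\in[0,1]^{\mathcal R}$ such that $(\lfloor N_i\Phi_i(a_i)\rfloor)_{i\in\mathcal R}$ is the restriction of a support of $\Sch_w$. By Lemma \ref{balance} and Proposition \ref{inside}, on $\mathcal G$ the point $(A_i)_{i\in\mathcal R}$ lies in $\bigcup_\Phi\Omega_\Phi(w)$.

By \eqref{good} and Markov's inequality, all but a fraction $O(1/\log n)$ of the permutations $w$ satisfy $\QQ(\mathcal G\mid w)\ge1/2$. Fix such a $w$. By \eqref{dens}, the union of the sets $\Omega_\Phi(w)$ has volume at least $n^{-C_*}/2$. So one of them, say $\Omega=\Omega_\Phi(w)$, has volume at least $e^{-C\log^2n}$.

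Regard $\Phi$ as an injective map of the cube, acting on each coordinate separately. The Cauchy--Schwarz inequality gives
\[
\vol(\Omega)^2\le\int_\Omega\prod_i\Phi_i'(a_i)\,da\ \int_\Omega\prod_i\frac1{\Phi_i'(a_i)}\,da
\le\vol(\Phi(\Omega))\prod_{i\in\mathcal R}\int_0^1\frac{da}{\Phi_i'(a)}.
\]
By \eqref{jac}, $\vol(\Phi(\Omega))\ge e^{-C\log^2n}$. But $\Phi(\Omega)$ is covered by $\theta_w$ boxes, one for each support, each of volume $\prod_{i\in\mathcal R}N_i^{-1}$. Since $\mathcal R$ omits only $O(\log n)$ rows,
\[
\theta_w\ge e^{-C\log^2n}\prod_{i\in\mathcal R}N_i\ge n!\,e^{-C'\log^2n}
\]
for a constant $C'$. This proves the lower bound in Theorem \ref{main}.\qed

\section{Proofs of the remaining results}\label{sec4}

\subsection{The upper bound in Theorem \ref{main}}

M\'esz\'aros, Setiabrata and St.~Dizier \cite[Theorem 1.2]{MSS} proved that in every support $\alpha$ of $\Gro_w$, the entry $\alpha_i$ is at most the number of columns of the Rothe diagram having a box in row $i$ or below. This number is $N_i-R_i$, where
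\[
R_i=\#\{k>i:w(k)=\max(w(i),\ldots,w(k))\}.
\]
Consequently,
\begin{equation}\label{Y}
\theta_w^{\Gro}\le\prod_{i=1}^n(N_i+1-R_i)\le n!\,e^{-Y},\qquad Y=\sum_{i=1}^n\frac{R_i}{N_i+1}.
\end{equation}
For uniform $w$, the variable $R_i$ counts records. It is a sum of independent Bernoulli variables with means $1/2,1/3,\ldots,1/(N_i+1)$. So $\EE R_i=\log(N_i+1)+O(1)$ and $\mathrm{Var}\,R_i\le\log n$. Thus $\EE Y=\frac12\log^2n+O(\log n)$. By the triangle inequality in $L^2$, the standard deviation of $Y$ is $O(\log^{3/2}n)$. Chebyshev's inequality completes the proof of Theorem \ref{main}.\qed

\subsection{Proof of Theorem \ref{mean}}

The two proportions are $\EE\theta_w/n!$ and $\EE\theta_w^{\Gro}/n!$. Theorem \ref{main} gives the lower bound. By \eqref{Y}, it remains to show that $\PP(Y\le c\log^2n)\le e^{-c\log^2n}$ for some $c>0$.

Consider the disjoint intervals $J_j=\{i:2^j\le N_i+1<2^{j+1}\}$ with $\sqrt n\le2^j\le n/2$. Their number $m$ is of order $\log n$. For $i$ in the first half of $J_j$, let $R_i'\le R_i$ count only the records at positions $k\in J_j$. For large $n$ its mean is at least $\frac13\log n$. Chernoff's bound gives $\PP(R_i'\le\frac16\log n)\le n^{-1/24}$.

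Call $j$ bad if $R_i'\le\frac16\log n$ for at least half of these rows $i$. By Markov's inequality this has probability at most $2n^{-1/24}$. These events are independent for different $j$, since they depend on the relative orders within disjoint intervals. So the probability that at least $m/2$ indices are bad is at most $2^m(2n^{-1/24})^{m/2}\le e^{-c\log^2n}$. Each index that is not bad contributes at least $\frac1{48}\log n$ to $Y$, and the claim follows.\qed

\subsection{Proof of Corollary \ref{long}}

Let $|u|=m$. M\"obius inversion over sets of positions writes $d_u$ as a signed sum of the numbers $\theta_{u'}$, where $u'$ runs over the patterns of all subwords of $u$, and the empty word has $\theta=1$. Hence $|d_u|\le\sum_j\binom mjj!\le e\,m!$. In the second assertion, $a_u\le\theta_u\le m!$. In both cases the sum to be estimated is at most
\[
\sum_{m\le n-r}\binom nm e\,m!\le\frac{2e\,n!}{r!}.
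\]
Since $\log r!\sim2C\log^2n$, Theorem \ref{main} shows that this is $o(\theta_w)$ for almost all $w$ when $C$ is large.\qed

\subsection{Proof of Theorem \ref{product}}

For each $k$, join $i\notin D_k$ to $i'\in D_k$ whenever $i<i'$. These edges correspond to the $132$ patterns at positions $i<i'<k$. They form a bipartite graph with degrees less than $n$, so by K\"onig's theorem they split into $n$ matchings, some possibly empty.

For any subset of one matching, replacing each $i'$ by its partner $i$ gives a set $G\le D_k$. So the base polytope of column $k$ contains the indicator vector of $D_k$ plus the sum of the segments $[0,e_i-e_{i'}]$ over that matching. Average over the $n$ matchings and sum over $k$. We find that $P_w$ contains
\[
\wt(D_1,\ldots,D_n)+\frac1n\sum_{\text{edges}}[0,e_i-e_{i'}].
\]
Use only the edges with exactly one end in $W$. Then the projection of $P_w$ to $\mathbb R^W$ contains a product of intervals of lengths $q_i/n$, each containing an integer. This product has at least $\prod_{i\in W}\max(1,\lfloor q_i/n\rfloor)$ lattice points. Each of them lifts to a lattice point of $P_w$, because an integral polymatroid base polytope meets an integral box in an integral polytope \cite[Chapter 44]{Sch}. Proposition \ref{fms} now gives the first assertion.

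For the second, put $p=p_{132}(w)$, and choose $W$ so that at least half of the edges have exactly one end in $W$. Then $\sum_{i\in W}q_i\ge p/2$, and each $q_i$ is at most $n^2$. The rows with $q_i<p/(4n)$ contribute at most $p/4$ to the sum. So at least $p/(4n^2)$ rows have $q_i/n\ge p/(4n^2)$.\qed

\section{Concluding remarks}\label{sec5}

Theorem \ref{main} gives the order of $\log(n!/\theta_w)$, but it does not give the leading constant. The upper bound uses only the restrictions on single coordinates, and we have no reason to expect that $1/2$ is the true value.

\begin{prob}
For uniform $w\in S_n$, does $\log(n!/\theta_w)/\log^2n$ converge in probability? If so, what is the limit, and is it the same for $\theta_w^{\Gro}$?
\end{prob}

Lemmas \ref{move} and \ref{greedy} extend to arbitrary diagrams, and hence to the supports of key polynomials and of all dual characters of flagged Weyl modules. Proposition \ref{vertex}, on the other hand, uses the way in which the columns of a random Rothe diagram begin and end.

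\begin{prob}
Find the typical number of supports of the key polynomial $\kappa_\alpha(x)$ when $\alpha$ is uniform subject to $0\le\alpha_i\le n-i$. Find the typical value of $\theta_w$ when $w$ is sampled from a permuton other than the uniform one.
\end{prob}

\end{document}
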